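\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\csm}{{c_{\text{SM}}}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\td}{td}
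\DeclareMathOperator{\ch}{ch}

\title{Verdier specialization of elliptic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed subscheme $X$ of a variety $V$ with nonsingular complement,
Aluffi identified the specialization to $X$ of the
Chern-Schwartz-MacPherson class of $V\sm X$. We prove a specialization
theorem for the elliptic classes of Borisov and Libgober. The specialized
class is a finite sum of classes on $X$, indexed by points of an elliptic
curve, and each of these is independent of the resolution used to
compute it. One limit of the theorem is Aluffi's formula, together with
an interpretation of every piece of his monodromy decomposition. Another
limit is a specialization formula for Hirzebruch classes.

As an application we define an elliptic class for embeddable local
complete intersections with arbitrary singularities, and compute its
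difference from the virtual class. We also show that, up to powers of
$c_1$, the elliptic class accounts for all characteristic classes whose
specialization can be read off a resolution.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $X$ be a proper closed subscheme of a variety $V$ in
characteristic~$0$, with $V\sm X$ nonsingular. Choose a resolution
$w:W\to V$ which is an isomorphism off $X$ and turns $X$ into a normal
crossing divisor $D=\sum m_\ell D_\ell$. Let $d:D\to X$ be the induced
map, and let $D_\ell^\circ$ be the part of $D_\ell$ lying on no other
component. Aluffi proves in \cite{Alu} that the constructible functions
$\psi^{(m)}_{X,V}=d_*\sum_{m_\ell=m}\one_{D_\ell^\circ}$ do not depend
on $w$, and that $\psi_{X,V}=\sum_m m\,\psi^{(m)}_{X,V}$ satisfies
\begin{equation}\label{aluffi}
\sigma_{X,V}(\csm(\one_{V\sm X}))=\csm(\psi_{X,V})\quad.
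\end{equation}
Here $\sigma_{X,V}$ is restriction to $X$ if $X$ is a Cartier divisor,
and is defined by blowing up $X$ in general. When $X$ is a fiber of a map
to a curve, this is Verdier's theorem \cite{Ver}. Aluffi also asks for an
interpretation of the other linear combinations of the classes
$\csm(\psi^{(m)}_{X,V})$ (\cite{Alu}, Remark~3.7).

The finest classes for which such theorems are available are the motivic
Chern and Hirzebruch classes of \cite{BSY}. Sch\"urmann proved that they
commute with specialization along a function \cite{Sch2}. There are
refinements by the eigenvalues of monodromy \cite{MSS2}, and versions for
complete intersections \cite{MSS1} and local complete intersections
\cite{DMO}. These results all rest on nearby cycles of mixed Hodge modules.

Chern and Hirzebruch classes are degenerations of the {\em elliptic
class} \cite{BL1,BL2,Wan}. The elliptic genus is not determined by Hodge
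numbers, and it is not additive over stratifications, so one cannot
simply evaluate it on nearby cycles. We know of no earlier analogue of
\eqref{aluffi} for it. The purpose of this paper is to prove one.

\subsection{}
Fix an elliptic curve $\Cbb/\Lambda$, with odd theta function $\theta$
normalized by $\theta'(0)=1$, and a number $z\notin\Qbb\Lambda$. Put
\[
\Phi(x,\lambda)=\frac{x\,\theta(x+\lambda)}{\theta(x)\,\theta(\lambda)}\quad.
\]
For $V$ nonsingular, let $a_\ell$ be the log discrepancy of $D_\ell$. In
general the numbers $a_\ell$ come from an {\em admissible boundary}
(\S\ref{boundaries}); every variety has one, even if $V\sm X$ is
singular. Consider the meromorphic function of $u\in\Cbb$
\begin{equation}\label{Eintro}
\cE_{X,V}(u)=w_*\Big(\Phi(TW,z)\prod_\ell
\frac{\Phi(D_\ell,\,a_\ell z+m_\ell u)}{\Phi(D_\ell,z)}\cap[W]\Big)\quad.
\end{equation}
It interpolates the Borisov-Libgober classes of $V$ with multiples of $X$
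as boundary, and it takes the place of $\csm(\one_{V\sm X})$. For
nonsingular $V$, its value at $u=0$ is $\Phi(TV,z)\cap[V]$.

The polar parts of the expression in parentheses are classes on $D$. To
define a class $\rho_v(u)\in A_*X$, write that expression in a variable
$s$ in place of $u$, multiply by $\Phi(D,u-s)$, take the residue at
$s=v$, and push forward to $X$ (Definition~\ref{maindef}).
\smallskip

\noindent{\bf Theorem I.}
{\em Let $X$ be a proper closed subscheme of a variety $V$ with an
admissible boundary. Each class $\rho_v(u)$, $v\in\Cbb/\Lambda$, is
independent of the resolution. All but finitely many vanish, and}
\[
\sigma_{X,V}(\cE_{X,V}(u))=\sum_{v\in\Cbb/\Lambda}\rho_v(u)\quad.
\]

A component of multiplicity $m$ produces $m^2$ poles, each with weight
$1/m$. This is where the coefficient $m$ in $\psi_{X,V}$ comes from, as
the next statement shows. Its precise form is given in
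Theorems~\ref{chernlimit} and~\ref{hirzlimit}.
\smallskip

\noindent{\bf Theorem II.}
{\em In the setting of \eqref{aluffi}, rescale classes by powers of $z$
according to dimension and let $z\to0$. Then $\cE_{X,V}(u)$ tends to
$\csm(\one_{V\sm X})$, and the sum of the $\rho_v(u)$ over the poles
converging to a given point of order $r$ tends to
\[
\sum_{r\mid m}\frac1m\,\csm(\psi^{(m)}_{X,V})\quad.
\]
If instead the elliptic curve degenerates to a nodal curve, Theorem~I
becomes a specialization formula for the Hirzebruch class of $V\sm X$.}
\smallskip

Summing over all torsion points gives \eqref{aluffi}. Summing with weights
that depend on the order gives every linear combination of the
$\csm(\psi^{(m)}_{X,V})$, which answers Aluffi's question.

\subsection{}
The Borisov-Libgober class $\Ell(X)$ requires log terminal singularities;
Waelder extended the genus to normal surfaces \cite{Wae}. Theorem~I gives
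an extension to local complete intersections of any dimension, including
non-normal and non-reduced ones.
\smallskip

\noindent{\bf Theorem III.}
{\em Let $X$ be a pure-dimensional local complete intersection, closed in
a nonsingular variety $V$ with normal bundle $N$. There are classes
$R_v(X)\in A_*X$ for $v\in\Cbb/\Lambda$, almost all zero and independent
of the embedding, with the following properties.
\begin{enumerate}
\item[(a)] $\Phi(TV,z)\,\Phi(N,z)^{-1}\cap[X]=\sum_v R_v(X)$.
\item[(b)] For $v\ne-z$, the class $R_v(X)$ is supported on $\Sing X$.
\item[(c)] If $X$ is a variety with canonical singularities, then
$R_{-z}(X)=\Ell(X)$.
\item[(d)] If $X$ is complete with trivial dualizing sheaf, then
$\int R_{-z}(X)$ is a meromorphic function which transforms as a Jacobi
form of weight $\dim X$ and index~$0$.
\end{enumerate}}
\smallskip

Thus $R_{-z}(X)$ serves as the elliptic class of $X$, and
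$\sum_{v\ne-z}R_v(X)$ as its elliptic Milnor class. For Chern and
Hirzebruch classes, formulas of type (a) are found in \cite{PP,Sch1} and
\cite{CMSS,MSS1,DMO}.

\subsection{}
One might hope for a version of Theorem~I for all characteristic classes.
A theorem of Totaro \cite{Tot} implies that there is none.
\smallskip

\noindent{\bf Theorem IV.}
{\em Let $P$ be a homogeneous polynomial of degree $r$ in Chern classes.
Consider effective divisors $X$ in nonsingular complex projective
varieties $V$ of dimension $r+1$, and resolutions which are isomorphisms
off $X$. The number $\int_X P(TV|_X)$ is determined by the data
$(W;D_\ell,a_\ell,m_\ell)$ if and only if $P$ is a linear combination of
the degree $r$ terms of the classes $c_1^j\,\Phi(-,z)$, as $j$, $z$, and
$\Lambda$ vary.}

\subsection{}
Several ingredients are borrowed. The invariance of \eqref{Eintro} in
$A_*V$ is due to Borisov and Libgober \cite{BL1,BL2}; see also
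\cite{Wan}. Our Lemma~\ref{blowup} adapts their computation so that it
takes place in $A_*X$. The relation between \eqref{Eintro} and the zeta
functions of Denef and Loeser \cite{DL} is pointed out in \cite{Web}. The
limit used in \S\ref{hirz} is that of Koncki and Weber \cite{KW}. The
residue theorem on an elliptic curve has been applied, in a different
variable, to complete intersections in projective space \cite{MZ}.
Proposition~\ref{adjunction} parallels the observation of Schepers and
Veys that the stringy $E$-function of a hypersurface is a residue of its
zeta function \cite{SV}. The use of the deformation to the normal cone
follows \cite{Sch1}.

Our classes have complex coefficients, and they depend on the choice of
boundary. Unlike \cite{Sch2}, we do not allow coefficients in a Hodge
module.


\section{The definition}\label{defsec}

We work with separated schemes of finite type over an algebraically
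closed field of characteristic~$0$, and $A_*$ denotes the Chow group
tensored with $\Cbb$. Every function with values in $A_*$ considered below
lands in a finite-dimensional subspace, so limits and residues have their
usual meaning. Components of normal crossing divisors are assumed
nonsingular. Evident pull-backs are omitted.

\subsection{The function $\Phi$}
Let $\ii=\sqrt{-1}$. For $\tau$ in the upper half plane put
$\omega=2\pi\ii\tau$, $q=e^\omega$, $\Lambda=2\pi\ii\Zbb+\omega\Zbb$, and
\[
\theta(x)=(e^{x/2}-e^{-x/2})\prod_{k\ge1}
\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}\quad.
\]
The zeros of $\theta$ are the points of $\Lambda$, and they are simple.
We have $\theta(x+2\pi\ii)=-\theta(x)$ and
$\theta(x+\omega)=-e^{-x-\omega/2}\theta(x)$. As a power series in $x$,
\[
\Phi(x,\lambda)=1+\zeta(\lambda)x+\cdots,\qquad \zeta=\theta'/\theta\quad.
\]
Its coefficients are meromorphic in $\lambda$, with at most simple poles,
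all in $\Lambda$. For $j,k\in\Zbb$,
\begin{equation}\label{phi}
\Phi(x,\lambda+2\pi\ii j+k\omega)=e^{-kx}\Phi(x,\lambda),\qquad
\Res_{\lambda=0}\Phi(x,\lambda)=x\quad.
\end{equation}
For a vector bundle $N$, $\Phi(N,\lambda)$ is the product over the Chern
roots. We fix $z\notin\Qbb\Lambda$ and abbreviate $\Phi(N,z)$ to $\Phi(N)$.

\subsection{Boundaries and resolutions}\label{boundaries}
A {\em model} of a variety $V$ is a proper birational morphism $w:W\to V$
with $W$ nonsingular. A {\em boundary} $\Delta$ on $V$ is given by a
$\Qbb$-divisor $\Delta_W$, not necessarily effective, on some model. For
a morphism of models $\pi:W'\to W$ we identify $\Delta_W$ with
$\Delta_{W'}=\pi^*\Delta_W-K_{W'/W}$.

Let $X\subsetneq V$ be a closed subscheme, possibly empty. A {\em
resolution} is a model on which $\Delta$ is represented, together with a
normal crossing divisor $\bigcup D_\ell$ such that
\[
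D:=w^{-1}(X)=\sum m_\ell D_\ell,\qquad \Delta_W=\sum(1-a_\ell)D_\ell\quad.
\]
We allow $m_\ell=0$, and write $d:D\to X$ for the induced map. The
boundary is {\em admissible} if $a_\ell>0$ whenever $m_\ell=0$. This is
the Kawamata log terminal condition over $V\sm X$, and it does not depend
on the resolution. There are two standard choices.
\begin{itemize}
\item If $V$ is Gorenstein, or normal and $\Qbb$-Gorenstein, the {\em
canonical boundary} is $\Delta_W=-K_{W/V}$. It is admissible if $V\sm X$
is log terminal, for example nonsingular.
\item Let $V$ be arbitrary, of dimension $n$. On a model dominating the
Nash blow-up, the image of $w^*\Omega^n_V$ in $\Omega_W^n$ is
$\Omega^n_W(-\widehat K)$, with $\widehat K$ effective (the Mather
discrepancy, \cite{dFEI}). The boundary $\Delta_W=-\widehat K$ is always
admissible.
\end{itemize}
We say that $\Delta$ is {\em concentrated over $X$} if some resolution is
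an isomorphism over $V\sm X$ and has all $m_\ell>0$. If $V\sm X$ is
nonsingular, both standard choices have this property.

\subsection{Definition of $\rho_v$}
Fix an admissible boundary and a resolution. Take a variable $x_\ell$ for
each $D_\ell$. Call $x_\ell$ {\em marked} if $m_\ell>0$, and let
$J\subset\Cbb[[x_\bullet]]$ be the ideal generated by the marked
variables. For $H\in J$ and $\beta\in A_*W$ define
\[
\langle H,\beta\rangle\in A_*D
\]
by letting each monomial act on $\beta$ through successive intersection
with the corresponding divisors. One of these divisors is supported in
$D$, so the result is a class on $D$. The same definition applies to any
list of Cartier divisors, provided that the marked ones are supported in
$D$. By \cite{Ful}, \S\S2.3--2.5:
\begin{itemize}
\item the operation is symmetric and multilinear in the divisors, and it
is compatible with proper push-forward and flat pull-back;
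\item for any series $H'$, both $\langle H'H,\beta\rangle$ and
$\langle H,H'(D_\bullet)\cap\beta\rangle$ equal
$H'(D_\bullet)\cap\langle H,\beta\rangle$;
\item if $\beta$ is the image of $\beta_0\in A_*D$, then
$\langle H,\beta\rangle=H(D_\bullet)\cap\beta_0$.
\end{itemize}
Put
\[
x=\sum_\ell m_\ell x_\ell,\qquad
G_s=\prod_\ell\frac{\Phi(x_\ell,\,a_\ell z+m_\ell s)}{\Phi(x_\ell,z)},
\qquad \beta_W=\Phi(TW)\cap[W]\quad.
\]
Let $G^0$ be the product of the factors with $m_\ell=0$. It is
well-defined by admissibility, it does not involve $s$, and
$G_s-G^0\in J$. Hence all polar coefficients of $G_s$ lie in $J$. The
poles lie over the finite set
\[
\Sigma=\{v\in\Cbb/\Lambda\ :\ a_\ell z+m_\ell v\in\Lambda
\text{ for some }\ell\}\quad.
\]
By \eqref{phi}, translating $s$ by $2\pi\ii j+k\omega$ multiplies $G_s$
by $e^{-kx}$ and $\Phi(x,u-s)$ by $e^{kx}$. Therefore
\begin{equation}\label{periodic}
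\text{every coefficient of $\Phi(x,u-s)\,G_s$ is an elliptic function of $s$.}
\end{equation}

\begin{defin}\label{maindef}
We set $\cE_{X,V}(u)=w_*(G_u(D_\bullet)\cap\beta_W)\in A_*V$. For
$v\in\Cbb/\Lambda$ and $u\not\equiv v$, we set
\[
\rho_v(u)=d_*\big\langle \Res_{s=v}\Phi(x,u-s)\,G_s\,,\ \beta_W\big\rangle
\in A_*X\quad.
\]
\end{defin}

Clearly $\rho_v=0$ for $v\notin\Sigma$. For $X=\emptyset$ we write
$\Ell(V,\Delta)$ for $\cE_{X,V}$, and we drop $\Delta$ if it is the
canonical boundary. This is the class of Borisov and Libgober, normalized
to have leading term $[V]$; our $z$ is $-2\pi\ii$ times theirs.

\begin{prop}\label{indep}
The classes $\cE_{X,V}(u)$ and $\rho_v(u)$ do not depend on the resolution.
\end{prop}

\begin{proof}
Given two resolutions, choose a dense open $U\subset V$ over which both
are isomorphisms, and which misses the images of all the $D_\ell$. Adding
a divisor with $(a_\ell,m_\ell)=(1,0)$ changes nothing. By Hironaka's
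theorem, we can make $\bigcup D_\ell$ equal to the complement of $U$ in
both resolutions, by such additions and by blowing up nonsingular centers
having normal crossings with $\bigcup D_\ell$.

Now apply the weak factorization theorem (\cite{AKMW}, Theorem~0.3.1) to
compactifications of the two resolutions over a compactification of $V$.
It connects them by blow-ups of the same kind and their inverses, through
varieties each of which dominates one of the two. Over $V$ these
varieties are again resolutions. So it suffices to treat a single
blow-up.

For $\cE_{X,V}$ this is part (i) of the next lemma. For $\rho_v$, put
$P_W(s)=\langle G_s-G^0,\beta_W\rangle$. Since $\Phi(x,u-s)$ is
holomorphic at $s=v$,
\[
\rho_v(u)=d_*\Res_{s=v}\Phi(D,u-s)\cap P_W(s)\quad,
\]
and adding a constant to $P_W$ does not change this. The claim follows
from part (ii) and the projection formula.
\end{proof}

\begin{lemma}\label{blowup}
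Let $\pi:\Til W\to W$ be the blow-up of a nonsingular irreducible center
$Z$ having normal crossings with $\bigcup D_\ell$. Let $\Til G_s$ and
$P_{\Til W}$ be attached to the resolution $\Til W$. Then
\begin{enumerate}
\item[(i)] $\pi_*(\Til G_s\cap\beta_{\Til W})=G_s\cap\beta_W$ in $A_*W$;
\item[(ii)] the class $\pi_*P_{\Til W}(s)-P_W(s)\in A_*D$ is independent of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $Z$, and let $D_1,\dots,D_b$ be the
components containing $Z$. Let $\jmath:F\to\Til W$ be the exceptional
divisor, $g:F\to Z$ the projection, and $\xi=c_1(\cO(F)|_F)$. The Chern
roots $\nu_1,\dots,\nu_c$ of $N_ZW$ may be chosen with $\nu_h=D_h|_Z$ for
$h\le b$. Put $\mu_h=a_hz+m_hs$ for $h\le b$, and $\mu_h=z$ for
$b<h\le c$. The numerical data of $F$ are
\[
a_F=a_1+\dots+a_b+c-b,\qquad m_F=m_1+\dots+m_b\quad,
\]
so that $a_Fz+m_Fs=\mu:=\sum_h\mu_h$.

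We first compute $\beta_{\Til W}$. The map
\[
A^*W\oplus t\,A^*Z[[t]]\to A^*\Til W,\qquad
\alpha+t f(t)\mapsto\pi^*\alpha+\jmath_*f(\xi)
\]
is a ring homomorphism, by the projection and self-intersection formulas.
Porteous' formula (\cite{Ful}, Theorem~15.4) says that $c(T\Til W)$ is
the image of $c(TW)(1+t)\prod_h(1+\nu_h-t)/(1+\nu_h)$. A multiplicative
class is a universal series in Chern classes, so $\Phi(T\Til W)$ is the
image of $\Phi(TW)B(t)$, where
\[
B(t)=\Phi(t,z)\prod_h\frac{\Phi(\nu_h-t,z)}{\Phi(\nu_h,z)}=:1+tB_1(t)\quad.
\]
With $\beta_F=\Phi(TW)\cap[F]$, this gives
\begin{equation}\label{porteous}
\beta_{\Til W}=\pi^*\beta_W+\jmath_*(B_1(\xi)\cap\beta_F),\qquad
\jmath^*\beta_{\Til W}=B(\xi)\cap\beta_F\quad.
\end{equation}

Next, write $\Til G_s$ in variables $x_\ell$ for $\pi^*D_\ell$ and $t$
for $F$. The proper transform of $D_h$ corresponds to $x_h-t$ for
$h\le b$, so $\Til G_s=G_s+tH_s$ for a series $H_s$. After restricting
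the $x_\ell$ to $Z$,
\[
B\,\Til G_s=G_s\cdot\Phi(t,\mu)\prod_h
\frac{\Phi(\nu_h-t,\mu_h)}{\Phi(\nu_h,\mu_h)}=:G_s\cdot(1+tK(t))\quad,
\]
and hence $B_1G_s+BH_s=G_sK$. The push-forward formula for a projective
bundle gives
\[
g_*K(\xi)=\sum_h\frac{K(\nu_h)}{\prod_{h'\ne h}(\nu_{h'}-\nu_h)}\quad,
\]
which is zero by Lemma~\ref{theta} below. Thus the class
\[
\delta_s=(B_1G_s+BH_s)(\xi)\cap\beta_F\in A_*F
\]
satisfies $g_*\delta_s=0$ in $A_*Z$. By \eqref{porteous},
$\Til G_s\cap\beta_{\Til W}=G_s\cap\pi^*\beta_W+\jmath_*\delta_s$. This
proves (i).

For (ii), take two general values $s,s'$. Suppose first that $m_F>0$.
Then $Z\subset D$ and the variable $t$ is marked. By \eqref{porteous} and
the rules for $\langle\ ,\ \rangle$, we have in $A_*(\pi^{-1}D)$
\begin{align*}
P_{\Til W}(s)-P_{\Til W}(s')
&=\langle G_s-G_{s'},\beta_{\Til W}\rangle
+\langle t(H_s-H_{s'}),\beta_{\Til W}\rangle\\
&=\langle G_s-G_{s'},\pi^*\beta_W\rangle+\delta_s-\delta_{s'}\quad.
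\end{align*}
The first term pushes forward to $P_W(s)-P_W(s')$. The other two push
forward to zero already in $A_*Z$.

If $m_F=0$, then $G_s=G_s^+G^0$ and $\Til G_s=G_s^+\Til G^0$, with the
same series $G_s^+$ in the marked variables. So
\[
P_{\Til W}(s)-P_{\Til W}(s')
=\langle G^+_s-G^+_{s'},\ \Til G^0\cap\beta_{\Til W}\rangle\quad.
\]
Part (i), applied to the unmarked divisors alone, gives
$\pi_*(\Til G^0\cap\beta_{\Til W})=G^0\cap\beta_W$. The projection
formula then yields (ii).
\end{proof}

\begin{lemma}\label{theta}
Assume that $\mu_1,\dots,\mu_c$ and their sum $\mu$ are not in $\Lambda$.
With $K$ as above,
$\sum_h K(\nu_h)/\prod_{h'\ne h}(\nu_{h'}-\nu_h)=0$ as a power series in
$\nu_1,\dots,\nu_c$.
\end{lemma}

\begin{proof}
The series converges, so we may take the $\nu_h$ to be small, distinct,
nonzero complex numbers. Up to sign, the sum is the sum of the residues
at the points $\nu_h$ of $K(t)/\prod_h(\nu_h-t)=f_1(t)-f_2(t)$, where
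\[
f_1=\frac{\Phi(t,\mu)}t\prod_h
\frac{\Phi(\nu_h-t,\mu_h)}{(\nu_h-t)\,\Phi(\nu_h,\mu_h)},\qquad
f_2=\frac1{t\prod_h(\nu_h-t)}\quad.
\]
The function $f_1$ has period $2\pi\ii$, and translation by $\omega$
multiplies it by $e^{-\mu}\prod e^{\mu_h}=1$. So it is elliptic, with
poles only at $0,\nu_1,\dots,\nu_c$. The form $f_2\,dt$ is regular at
infinity. Both functions have residue $1/\prod\nu_h$ at $0$. By the
residue theorem on $\Cbb/\Lambda$ and on $\Pbb^1$, their residues at the
$\nu_h$ have the same sum.
\end{proof}

\subsection{Basic properties}
It is harmless to allow disconnected $D_\ell$. Splitting such a divisor
into components changes $G_s$ by monomials involving two disjoint
divisors, and these act by zero.

\begin{prop}\label{funct}
Let $\varphi:V'\to V$ be a morphism of varieties, and let
$X'=\varphi^{-1}(X)$. Denote by $\rho'_v$ the classes for $X'\subset V'$.
\begin{enumerate}
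\item[(i)] If $\varphi$ is proper and birational, and $V'$ carries the
same boundary as $V$, then $\varphi_*\rho'_v=\rho_v$.
\item[(ii)] If $\varphi$ is smooth, and $V'$ carries the pull-back of the
boundary, then $\rho'_v=\Phi(T_\varphi)\cap\varphi^*\rho_v$.
\end{enumerate}
The same formulas hold for $\cE$.
\end{prop}

\begin{proof}
In (i), use one resolution for both. In (ii), use $W$ and $W\times_VV'$,
which have the same numerical data, and apply flat base change.
\end{proof}

At a simple pole, $\rho_v$ is an elliptic class of a single component.
Suppose that $a_\ell z+m_\ell v\in\Lambda$ for exactly one $\ell$, and
write this element as $2\pi\ii j+k\omega$. Then \eqref{phi} and
adjunction give
\begin{equation}\label{simple}
\rho_v(u)=\frac1{m_\ell}\,d_*\Big(\Phi(D,u-v)\,e^{-kD_\ell}\,\Phi(TD_\ell)
\prod_{h\ne\ell}\frac{\Phi(D_h,a_hz+m_hv)}{\Phi(D_h,z)}\cap[D_\ell]\Big)\ .
\end{equation}
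Since $z\notin\Qbb\Lambda$, components with different ratios
$a_\ell/m_\ell$ never share a pole.

\begin{prop}\label{adjunction}
Let $X$ be a Cartier divisor in $V$ with $V\sm X$ nonsingular. Assume
that $X$ is a Gorenstein variety with canonical singularities, so that
$V$ is normal and Gorenstein. For the canonical boundary,
\[
\rho_{-z}(u)=\Phi(X,u+z)\cap\Ell(X)\quad.
\]
\end{prop}

\begin{proof}
The proper transform $D_0$ of $X$ has $a_0=m_0=1$. By inversion of
adjunction (\cite{KM}, Theorem~5.50), the pair $(V,X)$ is purely log
terminal, so $a_\ell>m_\ell$ for all $\ell\ne0$. Thus \eqref{simple}
applies at $v=-z$, with $\ell=0$ and $k=0$. By adjunction,
$K_{D_0/X}=\sum_{h\ne0}(a_h-m_h-1)D_h|_{D_0}$. So the right-hand side of
\eqref{simple} is $\Phi(X,u+z)$ times the class $\Ell(X)$, computed on
the resolution $D_0\to X$.
\end{proof}


\section{Compatibility with elliptic classes}\label{mainsec}

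\subsection{The specialization formula}
Let $\Til V$ be the blow-up of $V$ along $X$. Let $\iota:E\to\Til V$ be
the exceptional divisor and $\eta:E\to X$ the projection. Following
\cite{Alu}, Definition~3.1, we set
\[
\sigma_{X,V}(\cE_{X,V}(u)):=\eta_*\iota^*\cE_{E,\Til V}(u)\quad.
\]
If $i:X\to V$ is a Cartier divisor, this is $i^*\cE_{X,V}(u)$. Together
with Proposition~\ref{indep}, the next statement proves Theorem~I.

\begin{theorem}\label{main}
As meromorphic functions of $u$ with values in $A_*X$,
\[
\sigma_{X,V}(\cE_{X,V}(u))=\sum_{v\in\Cbb/\Lambda}\rho_v(u)\quad.
\]
\end{theorem}

\begin{proof}
Fix a resolution, and take $u$ not lying over $\Sigma$. By
\eqref{periodic}, the residues of $\Phi(x,u-s)G_s$ on $\Cbb/\Lambda$ add
up to zero. The only pole outside $\Sigma$ is $s=u$, where the residue is
$-xG_u$ by \eqref{phi}. We obtain the following identity in the ideal $J$:
\begin{equation}\label{series}
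x\,G_u=\sum_{v\in\Sigma}\Res_{s=v}\Phi(x,u-s)\,G_s\quad.
\end{equation}
Apply $d_*\langle-,\beta_W\rangle$. The right-hand side becomes
$\sum_v\rho_v(u)$. On the left, $\langle xG_u,\beta_W\rangle$ is the
intersection of $G_u\cap\beta_W$ with the divisor $D$. The map $w$
factors through a resolution $W\to\Til V$, under which $E$ pulls back
to~$D$. By the projection formula (\cite{Ful}, Proposition~2.3), this
intersection pushes forward to $\iota^*\cE_{E,\Til V}(u)$ in $A_*E$.
Applying $\eta_*$ concludes the proof.
\end{proof}

Suppose that $V$ is log terminal, with its canonical boundary. Then all
$a_\ell$ are positive, so $0\notin\Sigma$ and $\cE_{X,V}(0)=\Ell(V)$. For
a Cartier divisor $X$ we get
\begin{equation}\label{atzero}
i^*\Ell(V)=\sum_v\rho_v(0)\quad.
\end{equation}

\subsection{Specialization to a fiber}
Let $f:V\to T$ be a nonconstant morphism to a nonsingular curve, and let
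$X=f^{-1}(0)$. The bundle $\cO(D)|_D$ is trivial, so $\Phi(D,u-s)$ acts
as the identity on $A_*D$. Hence $\rho_v$ does not depend on~$u$.

\begin{corol}\label{fiber}
If $\beta\in A_*V$ restricts to $\Ell(V\sm X,\Delta)$, then
$i^*\beta=\sum_v\rho_v$. If $f$ is proper and $\Delta$ is concentrated
over $X$, then every smooth fiber $V_t$, $t\ne0$, satisfies
\[
\int_{V_t}\Phi(TV_t)=\sum_v\int\rho_v\quad.
\]
\end{corol}

\begin{proof}
The classes $\beta$ and $\cE_{X,V}(u)$ have the same restriction to
$V\sm X$. So they differ by a class from $X$, and
$i^*i_*=c_1(\cO(X))=0$. This gives the first statement.

For the second, $\beta$ restricts to $\Phi(TV_t)\cap[V_t]$ on $V_t$,
because the normal bundle of $V_t$ is trivial. The degree of the
restriction of $\beta$ to a fiber is the same for all fibers
(\cite{Ful}, Proposition~10.2).
\end{proof}

\begin{example}
Let $f$ be proper, with $V=W$ nonsingular and $X=\sum m_\ell D_\ell$ a
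normal crossing divisor. Any rational numbers $a_\ell$ define an
admissible boundary. Choose them so that the ratios $a_\ell/m_\ell$ are
distinct, and put $v_{\ell jk}=(2\pi\ii j+k\omega-a_\ell z)/m_\ell$. By
\eqref{simple}, the elliptic genus of the general fiber equals
\[
\sum_\ell\frac1{m_\ell}\sum_{j,k=0}^{m_\ell-1}\int_{D_\ell}
e^{-kD_\ell}\,\Phi(TD_\ell)\prod_{h\ne\ell}
\frac{\Phi(D_h,\,a_hz+m_hv_{\ell jk})}{\Phi(D_h,z)}\quad.
\]
This is the elliptic form of A'Campo's formula
$\chi(V_t)=\sum m_\ell\,\chi(D_\ell^\circ)$, \cite{AC}.
\end{example}


\section{Chern classes and Hirzebruch classes as limits}\label{limits}

In this section $V$ has dimension $n$ and $\Delta$ is concentrated over
$X$. We use a resolution which is an isomorphism off $X$ and has all
$m_\ell>0$. Limits of power series are taken coefficient by coefficient.

\subsection{The limit $z\to0$}
Fix $\Lambda$ and $u\notin\Qbb\Lambda$. As $z\to0$, each point of
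$\Sigma$ converges to a torsion point of $\Cbb/\Lambda$. For a torsion
point $\xi$, let $\rho_{[\xi]}$ be the sum of the $\rho_v(u)$ over those
$v$ converging to $\xi$. Write $z^{k-\dim}$ for the operator which
multiplies classes of dimension $j$ by $z^{k-j}$.

\begin{theorem}\label{chernlimit}
We have $\lim_{z\to0}z^{n-\dim}\cE_{X,V}(u)=\csm(\one_{V\sm X})$. If $\xi$
has order~$r$, then
\[
\lim_{z\to0}z^{n-1-\dim}\rho_{[\xi]}
=\sum_{r\mid m}\frac1m\,\csm(\psi^{(m)}_{X,V})\quad.
\]
\end{theorem}

\begin{proof}
The operator $z^{n-\dim}$ amounts to multiplying each $x_\ell$ and each
Chern root of $TW$ by $z$. From $\theta'(0)=1$ we get
$\Phi(zt,z)\to1+t$. Also,
\begin{equation}\label{taylor}
\Phi(zt,\lambda)=1+z\,\zeta(\lambda)\,t+O(z^2)\quad,
\end{equation}
uniformly for $\lambda$ in compact subsets of $\Cbb\sm\Lambda$. So the
first limit is $w_*(c_{\log}\cap[W])$, where
$c_{\log}=c(TW)/\prod(1+D_\ell)$. Recall that
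\[
c_{\log}\cap[W]=\csm(\one_{W\sm D}),\qquad
c_{\log}\cap[D_\ell]=\csm(\one_{D_\ell^\circ})
\]
(see the proof of Theorem~3.3 in \cite{Alu}). The first claim follows.

Choose a small closed disk around $\xi$ which contains neither $u$ nor
any other point killed by some $m_\ell$. For small $z$, the series
defining $\rho_{[\xi]}$ is
\[
\prod_\ell\Phi(x_\ell,z)^{-1}\cdot\frac1{2\pi\ii}\oint\Phi(x,u-s)
\Big(\prod_\ell\Phi(x_\ell,a_\ell z+m_\ell s)-1\Big)\,ds\quad,
\]
integrated over the boundary of the disk. Here we may subtract $1$
because $\Phi(x,u-s)$ is holomorphic on the disk. Rescale the variables
and divide by $z$. By \eqref{taylor}, the limit is
\[
\prod_\ell(1+x_\ell)^{-1}\sum_\ell x_\ell\,\Res_{s=\xi}\zeta(m_\ell s)\quad.
\]
The residue is $1/m_\ell$ if $r\mid m_\ell$, and $0$ otherwise. The second
claim follows from the formula for $\csm(\one_{D_\ell^\circ})$ and the
covariance of $\csm$.
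\end{proof}

There are $m^2$ points of order dividing $m$. So the limit of the
right-hand side of Theorem~\ref{main} is $\csm(\psi_{X,V})$. The first
claim, applied to $E\subset\Til V$, identifies the limit of the left-hand
side, and we obtain \eqref{aluffi}. The limit of \eqref{series} has
integer coefficients, so it gives \eqref{aluffi} in the integral Chow
group as well.

For $\alpha:\Zbb\to\Zbb$, the function considered in \cite{Alu},
Remarks~2.5 and~3.7, is
$\psi^\alpha_{X,V}=\sum_m\alpha(m)\psi^{(m)}_{X,V}$. The equations
\[
\sum_{m\xi=0}\hat\alpha(\operatorname{ord}\xi)=m\,\alpha(m)\qquad(m\ge1)
\]
determine recursively a function $\hat\alpha:\Zbb_{>0}\to\Qbb$. For
$\alpha$ the identity, $\hat\alpha=1$. Theorem~\ref{chernlimit} gives at
once:

\begin{corol}
For every $\alpha$,
\[
\csm(\psi^\alpha_{X,V})=\lim_{z\to0}z^{n-1-\dim}
\sum_\xi\hat\alpha(\operatorname{ord}\xi)\,\rho_{[\xi]}\quad.
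\]
\end{corol}

\subsection{The limit $q\to0$}\label{hirz}
Now fix $z$ with $\operatorname{Im}z\notin\pi\Qbb$, put $y=-e^{-z}$, and
let $\omega\to-\infty$ along the real axis. Each point of $\Sigma$ is
represented by $\gamma\omega$ plus a constant, where $\gamma\in(0,1]$ and
$\gamma m_\ell\in\Zbb$ for some $\ell$. Call $\gamma$ its {\em height}.
Fix $0<\epsilon<1/\max m_\ell$, and let $\rho^\gamma$ be the sum of the
$\rho_v(\epsilon\omega)$ over the points of height $\gamma$. Let
$D_\gamma$ be the reduced union of the $D_\ell$ with
$\gamma m_\ell\in\Zbb$.

Write $\td_*$ for the Baum-Fulton-MacPherson transformation, and put
$\Omega_y=\sum_p y^p[\Omega^p_W(\log D)]$. The un-normalized Hirzebruch
class of $V\sm X\to V$ is
\[
T_y(V\sm X)=w_*\td_*\big(\Omega_y\otimes\cO(-D_{\rm red})\big)
\]
(see \cite{BSY}, and \cite{KW}, \S1).

\begin{theorem}\label{hirzlimit}
As $\omega\to-\infty$, we have
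$(1+y)^n\cE_{X,V}(\epsilon\omega)\to T_y(V\sm X)$, and
\[
(1+y)^n\rho^\gamma\ \longrightarrow\ d_*\Big(\td(\cO(D))\cap
\td_*\big(\Omega_y\otimes\cO(-\lceil\gamma D\rceil)|_{D_\gamma}\big)\Big)\quad.
\]
\end{theorem}

\begin{proof}
Let $\td(t)=t/(1-e^{-t})$. For real $h\notin\Zbb$,
\[
\Phi(t,z)\to\td(t)\,\frac{1+ye^{-t}}{1+y},\qquad
\Phi(t,h\omega+c)\to\td(t)\,e^{-\lceil h\rceil t}\quad,
\]
uniformly for bounded $c$. The first limit, and the second for $0<h<1$,
are read off the product defining $\theta$. The other values of $h$
follow from \eqref{phi}. In the Grothendieck group,
$[\Omega_W^1(\log D)]=[\Omega^1_W]+\sum(1-[\cO(-D_\ell)])$. Hence
\begin{equation}\label{logforms}
(1+y)^n\,\Phi(TW)\prod_\ell\frac{\td(D_\ell)}{\Phi(D_\ell,z)}
\ \longrightarrow\ \td(TW)\ch(\Omega_y)\quad.
\end{equation}
Since $\lceil\epsilon m_\ell\rceil=1$, the first claim follows.

Take $\delta>0$ small. By the residue theorem on the cylinder
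$\Cbb/2\pi\ii\Zbb$, the sum of the residues of
$\Phi(x,\epsilon\omega-s)G_s$ at height $\gamma$ is its mean value on the
circle $\operatorname{Re}s=(\gamma-\delta)\omega$, minus its mean value on
$\operatorname{Re}s=(\gamma+\delta)\omega$. On both circles
$\Phi(x,\epsilon\omega-s)\to\td(x)$, because
$-1<\epsilon-\gamma\pm\delta<0$. Moreover,
\[
\lceil(\gamma-\delta)D\rceil=\lceil\gamma D\rceil,\qquad
\lceil(\gamma+\delta)D\rceil=\lceil\gamma D\rceil+D_\gamma\quad.
\]
By \eqref{logforms}, the limit of $(1+y)^n\rho^\gamma$ is therefore the
push-forward of
\[
\td(D)\,\ch(\Omega_y)\,e^{-\lceil\gamma D\rceil}\,\td(TW)\,
\frac{1-e^{-D_\gamma}}{D_\gamma}\cap[D_\gamma]\quad.
\]
This is the stated class, by Riemann-Roch for the divisor $D_\gamma$
(\cite{Ful}, Corollary~18.3.1).
\end{proof}

\begin{remark}
Suppose that $X$ is the zero locus of a function, over $\Cbb$. Then
$\td(\cO(D))=1$, and along $D$ the class $\Omega_y$ is $1+y$ times its
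relative counterpart. The resulting sheaves on $D_\gamma$ are those
describing the Hodge filtration on the eigenspaces of monodromy
\cite{Ste}. So this limit of Theorem~I is the Chow group form of the
theorem of \cite{Sch2} for constant coefficients, with the terms sorted
by eigenvalue as in \cite{MSS2}. We will not use this identification.
\end{remark}


\section{Local complete intersections}\label{lci}

\subsection{}
Let $X\subset V$ and $N$ be as in Theorem~III, and let $I$ be the ideal
of $X$. The deformation to the normal cone is the variety
\[
M=\operatorname{Spec}_V\cO_V[t,\,t^{-1}I]\quad.
\]
It is flat over $\Abb^1$. Its fiber $C$ over $0$ is the total space of
$N$, with projection $p:C\to X$, and $M\sm C=V\times(\Abb^1\sm0)$. Since
$C$ is a Gorenstein Cartier divisor with nonsingular complement, $M$ is
Gorenstein. We give it the canonical boundary, so that the $a_\ell$ are
integers. Let $\rho_v\in A_*C$ be the classes attached to $C\subset M$.
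As $p^*$ is an isomorphism, we may make the following definition.

\begin{defin}
The class $R_v(X)\in A_*X$ is determined by
\[
\rho_v=p^*\big(\Phi(N)\cap R_v(X)\big)\quad.
\]
\end{defin}

\begin{proof}[Proof of Theorem III]
We begin with the independence of the embedding. Two embeddings are
dominated by the diagonal embedding in the product. So it suffices to
compare $X\subset V'$ with $X\subset V$ when there is a smooth morphism
$\varphi:V'\to V$ inducing the identity on $X$. In this case there is an
exact sequence
\[
0\to T_\varphi|_X\to N'\to N\to0\quad.
\]
The induced morphism $M'\to M$ of flat $\Abb^1$-schemes is $\varphi$ on
the nonzero fibers, and it is the surjection $N'\to N$ on the zero fiber.
It is therefore smooth, and its relative tangent bundle restricts on $C'$
to the pull-back of $T_\varphi|_X$. Canonical boundaries are preserved by
smooth pull-back. By Proposition~\ref{funct}, $\rho'_v$ is
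$\Phi(T_\varphi)$ times the pull-back of $\rho_v$. Since
$\Phi(N')=\Phi(T_\varphi)\Phi(N)$, the two definitions of $R_v(X)$ agree.

(a) The class $\Phi(TV)\cap[M]$ restricts to $\Ell(M\sm C)$.
Corollary~\ref{fiber} gives $\Phi(TV)\cap[C]=\sum\rho_v$, and
$[C]=p^*[X]$.

(b) Both $M$ and $C$ are nonsingular away from $S=p^{-1}(\Sing X)$, so we
may use a resolution which is an isomorphism off $S$, with all
$m_\ell>0$. Components not lying over $S$ have $a_\ell=m_\ell=1$, and
their factors in $G_s$ have poles only at $-z$. For $v\ne-z$, the residue
of $G_s$ at $v$ thus lies in the ideal generated by the variables of the
components over $S$. So $\rho_v$ comes from $A_*S=p^*A_*(\Sing X)$.

(c) In this case $C$ is a Gorenstein variety with canonical
singularities, and $\cO(C)$ is trivial. Propositions~\ref{adjunction}
and~\ref{funct} give
$\rho_{-z}=\Ell(C)=p^*(\Phi(N)\cap\Ell(X))$.

(d) The class $p^*R_{-z}(X)$ is obtained from the residue at $s=-z$ of
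\[
Q=\Phi(N)^{-1}\,\Phi(TW)\,G_s\quad,
\]
which we regard as a series in the $x_\ell$ and the Chern roots. To
compute this residue, one expands the factors with $a_\ell\ne m_\ell$
about $\lambda=(a_\ell-m_\ell)z$ and the others about $\lambda=0$. The
result is meromorphic in $(z,\tau)$. Put
\[
\kappa=c_1(TW)+\sum(a_\ell-1)x_\ell-c_1(N)\quad.
\]
On $A_*D$, this acts as $-K_M-c_1(N)$. By adjunction
$K_M|_C=K_C=p^*(K_X-c_1(N))$, so $\kappa$ acts as $-K_X=0$. The series
$x$ also acts as zero.

The residue is unchanged by $z\mapsto z+2\pi\ii$ and by
$\tau\mapsto\tau+1$. By \eqref{phi}, the substitution
$(z,s)\mapsto(z+\omega,s-\omega)$ multiplies $Q$ by $e^{x-\kappa}$. Hence
$R_{-z}(X)$ is $\Lambda$-periodic in $z$. Finally, Jacobi's formula
$\theta(t/\tau;-1/\tau)=\tau^{-1}e^{t^2/2\omega}\theta(t;\tau)$ gives
\[
\Phi(t/\tau,\lambda/\tau;-1/\tau)=e^{t\lambda/\omega}\,\Phi(t,\lambda;\tau)\quad.
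\]
Replace $\tau$ by $-1/\tau$, and divide $z$, $s$, and all the variables
by $\tau$. Then $Q$ is multiplied by $e^{(z\kappa+sx)/\omega}$, which
acts trivially on the polar coefficients. The zero-dimensional part of
$R_{-z}(X)$ comes from the terms of degree
$\dim M-\operatorname{rk}N=\dim X+1$, and $ds$ is divided by $\tau$. So
the function $\phi=\int R_{-z}(X)$ satisfies
$\phi(z/\tau,-1/\tau)=\tau^{\dim X}\phi(z,\tau)$, as required.
\end{proof}

\subsection{}
For a hypersurface with canonical singularities there is no need to
resolve $M$. By \eqref{atzero} and Proposition~\ref{adjunction}, the
elliptic Milnor class is
\[
\frac{\Phi(TV)}{\Phi(N)}\cap[X]-\Ell(X)
=\Phi(N)^{-1}\cap\sum_{v\ne-z}\rho_v(0)\quad,
\]
where the $\rho_v$ are now the classes for $X\subset V$. This has the
same shape as the formula of Parusi\'nski and Pragacz \cite{PP}.

\begin{example}
Let $\dim V=n$. Suppose that the irreducible hypersurface $X$ has a
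single singular point $o$, whose tangent cone is the cone over a
nonsingular hypersurface of degree $m<n$. Blowing up $o$ gives a
resolution, with exceptional divisor $\Pbb^{n-1}$ and numerical data
$(n,m)$. Put $v_{jk}=(2\pi\ii j+k\omega-nz)/m$, and let $h$ be the
hyperplane class. By \eqref{simple}, the elliptic Milnor class is $[o]$
times
\[
\frac1m\sum_{j,k=0}^{m-1}\int_{\Pbb^{n-1}}e^{kh}\,\Phi(h,z)^n\,
\frac{\Phi(mh,\,z+v_{jk})}{\Phi(mh,z)}\quad.
\]
\end{example}


\section{Other characteristic classes}\label{sharp}

Here the ground field is $\Cbb$. Let $\overline Y$ be a projective variety
which, Zariski locally along its singular locus, is the product of a
threefold node and a nonsingular variety. Its two small projective
resolutions $Y$, $Y'$ are said to differ by a {\em classical flop}.
Totaro proved that the Chern numbers invariant under all classical flops
are exactly the linear combinations of the coefficients of the complex
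elliptic genus (\cite{Tot}, Theorem~4.1). In our notation, this genus has
characteristic series $e^{\kappa t}\Phi(t,z)$, with $\kappa$ a further
parameter. Its coefficients therefore span the space of polynomials in
Theorem~IV.

\begin{proof}[Proof of Theorem IV]
For the polynomials in the statement, the number is computed from the
resolution by \eqref{atzero}, together with
$w^*c_1(TV)=c_1(TW)+\sum(a_\ell-1)D_\ell$.

Conversely, assume that the number is determined by the resolution data.
Let $Y$ and $Y'$ be $r$-folds differing by a classical flop. Choose an
effective Cartier divisor $H$ on $\overline Y$ containing the singular
locus. For $j=0,1$, let $X_j\subset V=Y\times\Pbb^1$ and
$X'_j\subset V'=Y'\times\Pbb^1$ be the pull-backs of
\[
H\times\Pbb^1+j\,(\overline Y\times\{0\})\quad.
\]
The complements of $X_j$ and $X'_j$ are identified, so there is a common
resolution which is an isomorphism over them. The $m_\ell$ are the same
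for $V$ and $V'$ by construction. The $a_\ell$ are the same because both
varieties are crepant over $\overline Y\times\Pbb^1$. Hence
\[
\int_{X_j}P(TV)=\int_{X'_j}P(TV')\qquad(j=0,1)\quad.
\]
Subtracting the two equalities gives $\int_YP(TY)=\int_{Y'}P(TY')$. So
$P$ is invariant under classical flops, and Totaro's theorem applies.
\end{proof}

For example, $c_2c_3$ is not such a linear combination (\cite{Tot}, \S1).
Its specialization to a divisor is therefore not given by any formula in
the data of an embedded resolution.


\end{document}
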